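\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{{\boldsymbol\lambda}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
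\DeclareMathOperator{\hgt}{ht}

\title{A Frenkel--Gaitsgory theorem with $n$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
Frenkel and Gaitsgory identified both the endomorphism ring and the semi-infinite cohomology of a critical level Weyl module with the functions on a space of monodromy-free Opers. An analogue for singular points that may collide was known for $\mathfrak{sl}_2$ and two points. We construct a module with both properties for every simple Lie algebra, any number of points and arbitrary dominant weights. We then show that the two modules used for $\mathfrak{sl}_2$ do not work in general. In particular, for two points the module induced from a tensor product has the expected endomorphisms exactly when the tensor product is multiplicity free. Finally, for minuscule weights in simply laced type we prove that the family of Opers is flat across all collisions, and that the induced module has the expected endomorphisms for every number of points.

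\tableofcontents

\section{Introduction}

This paper answers a question left open by Fortuna, Lombardo, Maffei and Melani \cite{FLMM1,FLMM2}. They looked for a critical level module, attached to two singular points that are allowed to collide, for which each of the following is the algebra of functions on a family of monodromy-free Opers:
\begin{enumerate}
\item its ring of endomorphisms;
\item its semi-infinite cohomology.
\end{enumerate}
They found one for $\mathfrak{sl}_2$. We treat all simple Lie algebras and any number of points. Our tool is Casarin's description \cite{Ca} of fields as distributions on the $n$-pointed disk, which we apply to the Drinfeld--Sokolov complex.

\subsection{The objects and the results}

Let $\g$ be a simple Lie algebra over $\C$ and $V_\nu$ its irreducible module of dominant highest weight $\nu$. Let $\V_1^\nu$ be the Weyl module induced from $V_\nu$ to the affine algebra $\hat\g$ at the critical level. By the Feigin--Frenkel theorem \cite{FF}, functions on ${}^L\g$-Opers over the punctured disk act on it. Let $Op^\nu$ be the space of Opers with regular singularity, trivial monodromy and residue determined by $\nu$, and let $\z^\nu=\C[Op^\nu]$. We write $\Psi^i$ for the semi-infinite cohomology of Drinfeld--Sokolov reduction, and $\Psi=\Psi^0$.

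\begin{thm}[Frenkel--Gaitsgory \cite{FG1}]
The action of the center gives isomorphisms $\z^\nu\simeq\End(\V_1^\nu)$ and $\z^\nu\simeq\Psi(\V_1^\nu)$, and $\Psi^i(\V_1^\nu)=0$ for $i\neq0$.
\end{thm}

To let $n$ singular points move and collide, put
\[
A=\C[[a_1,\dots,a_n]],\qquad \varphi=\prod_i(t-a_i),\qquad R=A[[t]],\qquad K=R[\varphi^{-1}],
\]
and let $\int$ be the sum of the residues at the $a_i$. The Lie algebra $\hat\g_n=\g\otimes K\oplus A\mathbf 1$ has bracket $[xf,yg]=[x,y]fg+\kappa_c(x,y)\int g\,df\,\mathbf 1$, where $\kappa_c$ is the critical level. Casarin proved that the center $Z$ of its completed enveloping algebra is the algebra of functions on Opers over $\Spec K$.

Fix dominant weights $\la=(\lambda_1,\dots,\lambda_n)$. At the generic point of $\Spec A$ the $a_i$ are distinct, and the space of Opers contains $Op^{\lambda_1}\times\dots\times Op^{\lambda_n}$. Let $Op_n^\la=\Spec Z^\la$ be the schematic closure of this product. Let $\g\otimes R$ act on
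\[
M_\la=A\otimes V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}
\]
by evaluation at $a_i$ on the $i$-th factor, and let $\V^\la$ be the induced $\hat\g_n$-module. Denote by $v$ the product of the highest weight vectors, by $[v]$ its class in $\Psi(\V^\la)$, and by $\widetilde\V^\la\subset\V^\la$ the submodule generated by $v$. Put $\Delta=\prod_{i<j}(a_i-a_j)$.

For $\mathfrak{sl}_2$ and $n=2$, it is shown in \cite{FLMM1} that $\End(\V^\la)=Z^\la$. In \cite{FLMM2} it is shown that $\V^\la$ lacks the expected semi-infinite cohomology, while $\widetilde\V^\la$ has both properties. Our first result is a general solution.

\begin{thm}\label{thmA}
For all $\g$, $n$ and $\la$ there is a unique submodule $\W^\la\subset\V^\la$ with $\Psi(\W^\la)=Z\cdot[v]$. It has the following properties.
\begin{enumerate}
\item The action of $Z$ gives isomorphisms $Z^\la\simeq\End(\W^\la)$ and $Z^\la\simeq\Psi(\W^\la)$, and $\Psi^i(\W^\la)=0$ for $i\ne0$.
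\item $\W^\la$ is flat over $Z^\la$.
\item $\W^\la[\Delta^{-1}]=\V^\la[\Delta^{-1}]$.
\item Every spherical module $N$ (Definition \ref{defspherical}) with $\Psi(N)\simeq Z^\la$ is isomorphic to $\W^\la$.
\end{enumerate}
\end{thm}

A new module is needed, because neither earlier candidate survives in higher rank.

\begin{thm}\label{thmB}
\begin{enumerate}
\item If $Z\to\End(\V^\la)$ is surjective, then $V_{\lambda_i}\otimes V_{\lambda_j}$ is multiplicity free for all $i\neq j$. For $n=2$ the converse holds.
\item For $\g=\mathfrak{sl}_4$, $n=2$ and $\la=(2\rho,2\rho)$, the $Z$-module $\Psi(\widetilde\V^\la)$ is not cyclic.
\end{enumerate}
\end{thm}

For instance, the theorem of \cite{FLMM1} already fails for two copies of the adjoint representation of $\mathfrak{sl}_3$. When three or more points collide, multiplicities are hard to avoid. Nevertheless we have the following.

\begin{thm}\label{thmC}
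Let $\g$ be simply laced and let all the $\lambda_i$ be minuscule. Then for every $n$ the scheme $Op_n^\la$ is flat over $A$, and $\End(\V^\la)=Z^\la$.
\end{thm}

\subsection{Outline of the proof}

In \cite{Ca} a vector of a vertex algebra gives an operator for each test function in $K$. These operators obey the usual identities, and wherever the points are fixed they split into sums of ordinary Fourier modes. In Section 2 we use them to define a single Drinfeld--Sokolov complex over $A$. At each point of $\Spec A$ it is governed by the equivalence of categories of \cite{FG2}.

In Section 3 we show that the cohomology of an induced module is free of finite rank over a polynomial subalgebra $B\subset Z$. With this finiteness, noetherian induction on $\Spec A$ shows that $\Psi$ is exact and that submodules of $\Psi(N)$ come from submodules of $N$. Theorem \ref{thmA} follows in Section 4. In Section 5 we prove Theorem \ref{thmB} by comparing ranks over $B$ before and after a collision.

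Section 6 needs another idea. Tensoring with a level one module moves a critical module to a level where taking $\g[t]$-invariants is exact. An identity of characters then yields a multiplicity one statement, and Theorem \ref{thmC} follows from it.

\subsection{On earlier work and the scope of our results}

\begin{itemize}
\item Every proof below also applies after setting $a_n=0$. For $n=2$ this is the setting of \cite{FLMM1,FLMM2}, and part 4 of Theorem \ref{thmA} shows that $\W^\la\simeq\widetilde\V^\la$ for $\mathfrak{sl}_2$. Semi-infinite cohomology with two singularities was introduced and computed in \cite{FLMM2}. The splitting of the complex in Section 3.1 is due to de Boer and Tjin \cite{dBT}.
\item A derived form of the equivalence of \cite{FG2} over the Ran space is proved in \cite{ABC}, and a factorizable form of the center is studied in \cite{CM}. Sections 3.2 and 3.3 can be viewed as an elementary abelian counterpart of \cite{ABC}, and we claim no priority for that equivalence. We do not use it. Theorems \ref{thmB} and \ref{thmC} concern the particular modules and schemes above, and do not follow formally from it.
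\item For vector representations of $\mathfrak{gl}_N$, a global analogue of the flatness in Theorem \ref{thmC} is contained in the work of Mukhin, Tarasov and Varchenko on the Gaudin model \cite{MTV}. Tensoring with a level one module is borrowed from the coset construction of $W$-algebras \cite{ACL}.
\item For $n\geq3$ and general weights we do not decide whether $Op_n^\la$ is flat over $A$. Accordingly, for $n\ge3$ we prove the converse in part 1 of Theorem \ref{thmB} only away from codimension two (Theorem \ref{thmcrit}), apart from the case of Theorem \ref{thmC}.
\end{itemize}

\section{Algebraic preliminaries}

We fix $\g=\n_-\oplus\mathfrak h\oplus\n$, root vectors $e_\alpha\in\n$, and $\bg_-=\n_-\oplus\mathfrak h$. Let $\g=\bigoplus\g_j$ be the principal grading, defined by $\rho^\vee$. Let $\chi$ be the character of $\n$ equal to $1$ on the simple root vectors. It is given by pairing with a principal nilpotent $p\in\g_{-1}$. All $\hat\g_n$-modules are $A$-linear and smooth, and $\mathbf 1$ acts on them as the identity.

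\subsection{Modules over the $n$-pointed disk}

We have $K=K_-\oplus R$, where $K_-$ is the free $A$-module spanned by the $t^j\varphi^{-s}$ with $0\le j<n$ and $s\geq1$. It is closed under products. The pairing $\int fg\,dt$ vanishes on $K_-$ and on $R$, and puts them in duality. We fix a basis $\epsilon_b$ of $K_-$ and let $\epsilon^b$ be the dual topological basis of $R$.

A \emph{geometric point} is a homomorphism from $A$ to an algebraically closed field $k$ with the cardinality of the continuum. Every prime ideal of $A$, or of a countably generated $A$-algebra, is the kernel of a map to such a field. If $b_1,\dots,b_r\in k$ are the distinct images of the $a_i$, the completed base change of $K$ is $\prod_j k((t-b_j))$. So $\hat\g_n$ becomes $r$ commuting copies of the affine algebra over $k$. As $\g$ is defined over $\mathbb Q$ and $k$ is abstractly isomorphic to $\C$, theorems about complex affine algebras apply to these copies.

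\begin{defi}\label{defspherical}
A $\g\otimes R$-module $M$ is \emph{finite} if it is finitely generated over $A$, is killed by $\g\otimes\varphi^sR$ for some $s$, and is a sum of finite dimensional $\g$-modules. We write $\V(M)=U(\g\otimes K_-)\otimes_AM$ for the induced $\hat\g_n$-module. A $\hat\g_n$-module is \emph{spherical} if it is the union of its finite $\g\otimes R$-submodules. Spherical modules form a category $\CC$.
\end{defi}

The category $\CC$ contains every $\V(M)$. It is closed under subquotients, direct sums and tensor products with $A$-modules. Each of its objects is a quotient of a direct sum of modules $\V(M)$.

\subsection{Fields on $K$ and the Drinfeld--Sokolov complex}

Let $\mathcal V$ be the tensor product of the critical affine vertex algebra with the ghost superalgebra of $\n$, whose odd generators are $\psi_\alpha,\psi^*_\alpha$. Let $\Lambda$ be the Fock module generated by a vector $\vac$ under odd operators $\psi_\alpha(f),\psi_\alpha^*(f)$, $f\in K$. Their only nonzero brackets are $[\psi_\alpha(f),\psi^*_\alpha(g)]=\int fg\,dt$, and they kill $\vac$ when $f\in R$. The $A$-module $\Lambda$ is free. Put $C(N)=N\otimes_A\Lambda$.

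\begin{prop}[\cite{Ca}, Sections 3, 4 and 7]\label{propfields}
The actions of $\g\otimes K$ and of the ghosts extend to operators $u(f)$ on $C(N)$, for $u\in\mathcal V$ and $f\in K$. They are $A$-linear and continuous in $f$, the vacuum gives $\int f\,dt$, and
\begin{gather*}
(\partial u)(f)=-u(f'),\qquad [u(f),w(g)]=\sum_{j\geq0}\frac1{j!}(u_{(j)}w)(g\,\partial_t^jf),\\
(u_{(-1)}w)(f)=\sum_bu(\epsilon_b)\,w(\epsilon^bf)+(-1)^{|u||w|}\sum_bw(\epsilon_bf)\,u(\epsilon^b).
\end{gather*}
At a geometric point, $u(f)$ is the sum over $j$ of the usual operators $\operatorname{Res}_{t=b_j}f(t)Y(u,t-b_j)\,dt$ of the $j$-th copy.
\end{prop}

In \cite{Ca} this is stated for the affine vertex algebra. The proofs use only the locality of the generating distributions, and apply to the ghosts with the usual rule of signs.

Let $Q\in\mathcal V$ be the Drinfeld--Sokolov element for $\chi$. It is the sum of $\sum e_\alpha\psi_\alpha^*$, a cubic ghost term and $\sum\chi(e_\alpha)\psi^*_\alpha$. By Proposition \ref{propfields}, the operator $d=Q(1)$ satisfies $d^2=0$ and $[d,u(f)]=(Q_{(0)}u)(f)$. We define $\Psi^i(N)=H^i(C(N),d)$. These functors are $Z$-linear, commute with filtered colimits, and give long exact sequences.

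We recall the following from \cite[Chapter 15]{FBZ} and \cite{FF}. There are currents $\hat J^x\in\mathcal V$, for $x\in\g$, which differ from $x$ by an expression bilinear in the ghosts.
\begin{enumerate}
\item[(D1)] The $\hat J^x$ with $x\in\n$, together with the $\psi_\alpha$, have the brackets of $\n$ acting on its odd adjoint module. Moreover $Q_{(0)}\psi_\alpha=\hat J^{e_\alpha}+\chi(e_\alpha)$.
\item[(D2)] The $\hat J^x$ with $x\in\bg_-$ generate an affine algebra of $\bg_-$. Their brackets with the $\psi^*_\alpha$ are linear in the $\psi^*_\beta$ and preserve weights.
\item[(D3)] For $x\in\g_{-j}\subset\bg_-$, the element $Q_{(0)}\hat J^x$ is $\pm\sum_\alpha\chi([x,e_\alpha])\psi^*_\alpha$ plus terms of two kinds. These are $\hat J^y\psi_\alpha^*$ with $y\in\g_{-j+\hgt\alpha}\cap\bg_-$, and $\partial\psi^*_\alpha$ with $\hgt\alpha=j$. The element $Q_{(0)}\psi_\gamma^*$ is a combination of the $\psi^*_\alpha\psi^*_\beta$ with $\alpha+\beta=\gamma$.
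\item[(D4)] The center of the critical affine vertex algebra has free generators $P_i$, of weights $d_i$, which are cohomologous to elements $W_i$ of the following form. Each $W_i$ is a differential polynomial in the $\hat J^x$, $x\in\bg_-$. It has weight $d_i$, where $\hat J^x$ has weight $1+j$ for $x\in\g_{-j}$. Its linear term without derivatives is $\hat J^{p_i}$, and the $p_i$ form a basis of the centralizer $\g^p$.
\end{enumerate}

By \cite[Sections 5 and 6]{Ca}, $Z$ is a completed polynomial algebra on the $P_i(f)$, and $P_i(\varphi^sR)$ kills $\V(M)$ for large $s$. We let
\[
B=A[P_i(\epsilon_b)]\subset Z,
\]
a polynomial ring over $A$ in countably many variables. A finitely presented $B$-module is extended from a noetherian subring generated over $A$ by finitely many of the variables. The same holds for a finitely generated submodule of a finite free $B$-module, which is therefore finitely presented.

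\subsection{The case of fixed points}

Call a critical $\hat\g$-module spherical if the action of $\g[[t]]$ integrates to $G[[t]]$, with $G$ simply connected. We use these results as stated.

\begin{thm}[\cite{FG1,FG2}]\label{thmFG}
\begin{enumerate}
\item On spherical $\hat\g$-modules $\Psi^i=0$ for $i\neq0$. The functor $\Psi$ is an equivalence onto the category of discrete modules over the center that are supported on the ind-scheme of unramified Opers. This category is closed under submodules and quotients.
\item The center acts on $\V_1^\nu$ through $\z^\nu$, and $\Psi(\V_1^\nu)$ is free over $\z^\nu$ on the class of the highest weight vector.
\item The $Op^\nu$ are pairwise disjoint. Each $\z^\nu$ is a graded polynomial algebra with Hilbert series
\[
\prod_{\alpha>0}\big(1-q^{\langle\nu+\rho,\alpha^\vee\rangle}\big)\prod_{s\ge1}(1-q^s)^{-\operatorname{rk}\g}.
\]
\end{enumerate}
\end{thm}

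\begin{lemma}\label{lemmapoint}
Let $A\to k$ be a geometric point and $N\in\CC$, and put $N_k=N\otimes_Ak$. Then $\Psi^i(N_k)=0$ for $i\ne0$. Moreover $\Psi$ gives a bijection between the $k$-linear submodules of $N_k$ and the $Z\otimes_Ak$-submodules of $\Psi(N_k)$.
\end{lemma}

\begin{proof}
A finite dimensional representation of $\g[t]/(t^s)$ integrates to the corresponding group. So $N_k$ is spherical for each of the $r$ copies of $\hat\g$. By Proposition \ref{propfields}, $C(N_k)$ is the total complex of their $r$ Drinfeld--Sokolov complexes. The image of $Z\otimes_Ak$ is dense in the completed tensor product of their centers.

Let $X$ be a complex of modules that are spherical for one copy, and apply the Drinfeld--Sokolov complex of that copy to $X$. The total complex has cohomology $\Psi(H^\bullet X)$. For bounded $X$ this follows from part 1 of Theorem \ref{thmFG}, and every complex is a filtered union of bounded ones. Hence $\Psi^i(N_k)=0$ for $i\neq 0$, and $\Psi$ is the composite of the $r$ one-point functors.

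Each of these functors gives a bijection on submodules. By exactness, a submodule is stable under an endomorphism if and only if its image is. Applying this to the operators of the other copies, one copy at a time, proves the last claim.
\end{proof}

\section{Semi-infinite cohomology over $K$}

\subsection{Induced modules}

\begin{prop}\label{propfree}
Let $M$ be a finite module. Then $\Psi^i(\V(M))=0$ for $i\neq0$. If $M$ is free of rank $m$ over $A$, then $\Psi(\V(M))$ is free of rank $m$ over $B$.
\end{prop}

\begin{proof}
We first replace $C=C(\V(M))$ by a smaller complex. Let $\mathfrak c$ be the $A$-span of the operators
\[
\psi_\alpha(f),\qquad \hat J^{e_\alpha}(f)+\chi(e_\alpha)\textstyle\int f\,dt,\qquad f\in K_-.
\]
The module $K_-$ is closed under products and $\chi$ vanishes on $[\n,\n]$. So by (D1), $\mathfrak c$ is a differential graded Lie superalgebra, and it is contractible as a complex.

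Let $C'\subset C$ be generated from $M\otimes\vac$ by the $\hat J^x(f)$ and $\psi^*_\alpha(f)$, for $x\in\bg_-$ and $f\in K$. For $f\in R$ these operators act on $M\otimes\vac$ as $xf$ and as $0$. By (D2), $C'$ is therefore spanned by ordered monomials in the operators with $f\in K_-$, applied to $M\otimes\vac$.

Now $\hat J^x(f)-xf$ acts only on $\Lambda$. Filtering by the number of factors from $\g\otimes K_-$, the PBW theorem gives two facts. First, the ordered monomials identify $C'$ with
\begin{equation}\label{eqgr}
M\otimes_A\Sym_A(\bg_-\otimes K_-)\otimes_A\textstyle\bigwedge_A(\n^*\otimes K_-).
\end{equation}
Second, the multiplication $U(\mathfrak c)\otimes_AC'\to C$ is bijective.

For $u\in M$ we have
\begin{equation}\label{eqdM}
d(u\otimes\vac)=\sum_{\alpha,b}\psi^*_\alpha(\epsilon_b)\big((e_\alpha\epsilon^b)u\otimes\vac\big).
\end{equation}
Together with (D3) and the product formula of Proposition \ref{propfields}, this shows that $C'$ is a subcomplex. The complex $U(\mathfrak c)\simeq\Sym_A(\mathfrak c)$ is homotopy equivalent to $A$. Hence $C'\to C$ is a quasi-isomorphism.

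Next we filter $C'$. Assign the degrees
\[
\deg\hat J^x(f)=1+2j\ \ (x\in\g_{-j}),\qquad \deg\psi^*_\alpha(f)=2\hgt\alpha-1,
\]
and give degree $-2\langle\mu,\rho^\vee\rangle$ to a vector of weight $\mu$ in $M$. As $M$ has finitely many weights, we get an exhaustive increasing filtration that is bounded below. Brackets lower the degree, by (D2). So each of these operators, for any $f\in K$, raises the filtration by at most its degree, and $\gr C'$ is \eqref{eqgr}.

Among the terms in (D3) and \eqref{eqdM}, only $\sum\chi([x,e_\alpha])\psi^*_\alpha$ preserves the degree, and all the others lower it. Thus $\gr d$ is the Koszul differential of the map $\bg_-\to\n^*$, $x\mapsto\chi([x,\cdot\,])$. This map is surjective with kernel $\g^p$. Therefore the cohomology lies in degree $0$, and
\[
\gr\Psi(\V(M))=M\otimes_A\Sym_A(\g^p\otimes K_-).
\]

Finally, by (D4) the operators $P_i(f)$ and $W_i(f)$ are homotopic. A monomial of $W_i$ with $s$ currents and $e$ derivatives has degree $2d_i-s-2e$. The only term of top degree $2d_i-1$ is thus $\hat J^{p_i}$. So for $f\in K_-$ the symbol of $P_i(f)$ is multiplication by $p_i\otimes f$. If $M$ is free, so are its weight spaces, since $A$ is local. Lifts of a weight basis of $M$ then form a $B$-basis of $\Psi(\V(M))$.
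\end{proof}

\subsection{Exactness}

\begin{prop}\label{propexact}
On $\CC$ we have $\Psi^i=0$ for $i\ne0$. The functor $\Psi$ is exact, and $\Psi(N)=0$ only if $N=0$. In particular $\Psi$ is faithful.
\end{prop}

\begin{proof}
We claim that if $N$ is supported in dimension at most $e$ on $\Spec A$, then $\Psi^i(N)=0$ for $i<0$ and for $i>e$. We use induction on $e$. Consider
\[
N\longrightarrow\bigoplus_{\dim A/\p=e}N_\p .
\]
Its kernel and cokernel are supported in dimension less than $e$. Each $N_\p$ is a union of iterated extensions of modules that are vector spaces over the residue field of $\p$. After extending that field to its algebraic closure, Lemma \ref{lemmapoint} shows that $\Psi^i(N_\p)=0$ for $i\neq0$. The long exact sequences prove the claim.

So $\Psi^i$ vanishes on $\CC$ for $i<0$ and for $i>\dim A$. Write $N$ as a quotient of a direct sum of induced modules, with kernel $N'$. By Proposition \ref{propfree}, $\Psi^i(N)\simeq\Psi^{i+1}(N')$ for $i\geq1$. Descending induction on $i$ gives $\Psi^i=0$ for all $i\geq1$, and exactness follows.

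Since $\Psi$ is exact and commutes with direct sums,
\begin{equation}\label{eqtensor}
\Psi(N\otimes_SE)=\Psi(N)\otimes_SE
\end{equation}
for any commutative $A$-algebra $S$ acting on $N$ by endomorphisms and any $S$-module $E$. If $N\ne0$, choose an associated prime $\p\subset A$ of $N$ and a geometric point with kernel $\p$. The submodule $N'$ of vectors killed by $\p$ has $N'_k\neq0$. By Lemma \ref{lemmapoint} and \eqref{eqtensor} we get $\Psi(N')\ne0$, hence $\Psi(N)\neq0$.
\end{proof}

\begin{corollary}\label{corflat}
Suppose that $Z$ acts on $N\in\CC$ through a quotient $S$, and that $\Psi(N)\simeq S$. Then $N$ is flat over $S$.
\end{corollary}

\begin{proof}
Let $E'\to E$ be an injection of $S$-modules. By \eqref{eqtensor}, $\Psi$ kills the kernel of $N\otimes_SE'\to N\otimes_SE$. So this kernel is zero.
\end{proof}

The same argument, with Theorem \ref{thmFG}, shows that $\V_1^\nu$ is flat over $\z^\nu$.

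\subsection{Lifting submodules}

\begin{prop}\label{proplift}
Let $N\in\CC$, and let $E\subset\Psi(N)$ be a $Z$-submodule such that $F=\Psi(N)/E$ is finitely presented over $B$. Then $E=\Psi(N')$ for a unique submodule $N'\subset N$.
\end{prop}

\begin{proof}
By Proposition \ref{propexact}, $\Psi$ commutes with finite intersections and detects proper inclusions. This gives uniqueness.

We construct $Z$-submodules $0=F_0\subset\dots\subset F_s=F$ such that each $F_j/F_{j-1}$ is a torsion free module over $A/\p_j$, for some prime $\p_j$. Let $\p_j$ be maximal among the annihilators in $A$ of nonzero elements of $F/F_{j-1}$. Let $F_j/F_{j-1}$ consist of the elements killed by $\p_j$. Since $F$ is extended from a finitely generated module over a noetherian polynomial subring of $B$, all the $F_j$ are extended from submodules of that module. So the process stops.

Choose a geometric point with kernel $\p_s$. Then $F/F_{s-1}$ embeds in $(F/F_{s-1})\otimes_Ak$, which is a quotient of $\Psi(N)\otimes_Ak=\Psi(N_k)$. By Lemma \ref{lemmapoint}, this quotient is $\Psi(N'')$ for a quotient $N''$ of $N_k$. Let $N_1$ be the kernel of $N\to N''$. By exactness, $\Psi(N_1)$ is the preimage of $F_{s-1}$ in $\Psi(N)$. Repeat the argument with $N_1$ and $F_{s-1}$. After $s$ steps we obtain $N'$.
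\end{proof}

\begin{corollary}\label{corfull}
Let $N_1,N_2\in\CC$, with $\Psi(N_2)$ finitely presented over $B$. Then
\[
\Hom(N_1,N_2)\simeq\Hom_Z(\Psi(N_1),\Psi(N_2)).
\]
\end{corollary}

\begin{proof}
Injectivity is Proposition \ref{propexact}. The graph of a $Z$-linear map is a submodule of $\Psi(N_1\oplus N_2)$ with quotient $\Psi(N_2)$. So it lifts to a submodule $\Gamma\subset N_1\oplus N_2$. The projection $\Gamma\to N_1$ becomes an isomorphism under $\Psi$, hence is one. Thus $\Gamma$ is the graph of the required morphism.
\end{proof}

\section{The Weyl module with $n$ singularities}

\subsection{The family of Opers}

Put $\M=\Psi(\V^\la)$ and $m=\prod_i\dim V_{\lambda_i}$. By Proposition \ref{propfree}, $\M$ is free of rank $m$ over $B$. The vector $v\otimes\vac$ is a cocycle, by \eqref{eqdM}.

Consider a geometric point with distinct values $b_1,\dots,b_r$. For $\boldsymbol\nu=(\nu_1,\dots,\nu_r)$ let $c_{\boldsymbol\nu}$ be the product over $j$ of the multiplicities of $V_{\nu_j}$ in $\bigotimes_{a_i\mapsto b_j}V_{\lambda_i}$. Then $\V^\la_k$ is a direct sum of tensor products of one-point Weyl modules. Theorem \ref{thmFG} and the K\"unneth formula give
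\begin{equation}\label{eqfibre}
\M\otimes_Ak=\bigoplus_{\boldsymbol\nu}\big(\z^{\boldsymbol\nu}\big)^{\oplus c_{\boldsymbol\nu}},\qquad \z^{\boldsymbol\nu}=\z^{\nu_1}_k\otimes_k\dots\otimes_k\z^{\nu_r}_k .
\end{equation}
The $\z^{\boldsymbol\nu}$ are quotients of $Z\otimes_Ak$ with disjoint supports. If the images of the $a_i$ are distinct, there is a single summand, and it is generated by $[v]$. By definition, $Z^\la$ is the image of $Z$ in this summand at the generic point. In particular $Z^\la$ is a domain.

\begin{lemma}\label{lemmaZ}
\begin{enumerate}
\item The annihilators in $Z$ of $\V^\la$, of $\M$ and of $[v]$ all equal the kernel of $Z\to Z^\la$.
\item $Z^\la$ is a finitely presented $B$-module of rank $m$.
\item $\M/Z[v]$ is finitely presented over $B$ and is killed by a power of $\Delta$.
\item The fiber of $Op_n^\la$ at a geometric point is, as a set, the disjoint union of the $\prod_jOp^{\nu_j}$ with $c_{\boldsymbol\nu}>0$.
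\end{enumerate}
\end{lemma}

\begin{proof}
Both $\V^\la$ and $\M$ are free over $A$, so they embed in their generic fibers. This gives 1.

The algebra $Z^\la\subset\End_B(\M)$ is generated over $B$ by finitely many elements $P_i(f)$ with $f\in R$. They are integral over $B$ by the Cayley--Hamilton theorem. So $Z^\la\simeq Z[v]$ is a finitely generated submodule of $\M$, and both it and the quotient are finitely presented.

By \eqref{eqfibre}, the quotient vanishes at every geometric point of $\Spec A[\Delta^{-1}]$. By Nakayama's lemma over $B$, it vanishes after inverting $\Delta$. This proves 2 and 3. Part 4 follows from \eqref{eqfibre}, since $\M$ is a finitely generated faithful $Z^\la$-module.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

By Lemma \ref{lemmaZ} and Proposition \ref{proplift}, there is a unique submodule $\W^\la\subset\V^\la$ with $\Psi(\W^\la)=Z[v]\simeq Z^\la$. Its other cohomology groups vanish by Proposition \ref{propexact}. Corollary \ref{corfull} gives
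\[
\End(\W^\la)=\End_Z(Z^\la)=Z^\la,
\]
which proves 1. Part 2 is Corollary \ref{corflat}. A power of $\Delta$ kills $\Psi(\V^\la/\W^\la)$, hence kills $\V^\la/\W^\la$ by faithfulness. This proves 3. For 4, an isomorphism $\Psi(\W^\la)\simeq\Psi(N)$ lifts to a morphism by Corollary \ref{corfull}. The lift is an isomorphism by Proposition \ref{propexact}. \qed

\section{Comparison with induced modules}

\subsection{The module induced from the tensor product}

Sending $[v]$ to $1$ identifies $\M$ with a submodule of $Z^\la\otimes_A\Frac A$. By Corollary \ref{corfull},
\begin{equation}\label{eqend}
\End(\V^\la)=\End_Z(\M)=\{x\in Z^\la\otimes_A\Frac A:\ x\M\subset\M\}.
\end{equation}
For a prime $\p\subset A$ we write $Z^\la_\p=Z^\la\otimes_AA_\p$.

\begin{thm}\label{thmcrit}
The following are equivalent.
\begin{enumerate}
\item[(a)] $V_{\lambda_i}\otimes V_{\lambda_j}$ is multiplicity free for all $i\ne j$.
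\item[(b)] $\End(\V^\la)\subset Z^\la_\p$ for every prime $\p\subset A$ of height one.
\end{enumerate}
If $n=2$, they are also equivalent to $\End(\V^\la)=Z^\la$.
\end{thm}

\begin{proof}
Assume (a). Let $\q$ be a prime of $Z^\la$ lying over a point of $\Spec A$ at which at most one pair of the $a_i$ coincides. There all $c_{\boldsymbol\nu}$ are at most $1$. So by \eqref{eqfibre} the fiber of $\M$ at $\q$ has dimension one. By Nakayama's lemma $\M_\q$ is free of rank one over the local ring $(Z^\la)_\q$. Then \eqref{eqend} gives $\End(\V^\la)\subset(Z^\la)_\q$.

A domain is the intersection of its local rings. The condition on $\q$ holds for all primes of $Z^\la_\p$ when $\p$ has height one, which gives (b). If $n=2$ it holds for all primes of $Z^\la$, which gives $\End(\V^\la)=Z^\la$.

Conversely, assume (b). Put $a=a_i-a_j$ and $\p=(a)$, and let $k$ be the algebraic closure of the residue field of $\p$. If $x\in Z^\la$ maps $\M$ into $a\M_\p$, then it maps $\M$ into $a\M$, as $\M$ is free over $A$. So $x/a\in\End(\V^\la)\subset Z^\la_\p$. This shows that $Z^\la_\p/aZ^\la_\p$ acts faithfully on $\M_\p/a\M_\p$. After extending the residue field, $Z^\la\otimes_Ak$ acts faithfully on \eqref{eqfibre}. Hence it embeds in the product of the $\z^{\boldsymbol\nu}$ with $c_{\boldsymbol\nu}>0$.

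Let $r_{\boldsymbol\nu}$ be the rank of such a $\z^{\boldsymbol\nu}$ over $B\otimes_Ak$. It is positive, because $\z^{\boldsymbol\nu}$ is a nonzero summand of a free module. The rank of a finitely generated module cannot drop under specialization, so Lemma \ref{lemmaZ} gives
\[
\sum_{\boldsymbol\nu}c_{\boldsymbol\nu}r_{\boldsymbol\nu}=m\le\operatorname{rank}_{B\otimes_A k}(Z^\la\otimes_Ak)\le\sum_{c_{\boldsymbol\nu}>0}r_{\boldsymbol\nu}.
\]
Thus every $c_{\boldsymbol\nu}$ is at most $1$. These numbers are the multiplicities in $V_{\lambda_i}\otimes V_{\lambda_j}$.
\end{proof}

This proves part 1 of Theorem \ref{thmB}.

\subsection{The submodule generated by the highest weight vector}

Let $\widetilde M_\la\subset M_\la$ be the $\g\otimes R$-submodule generated by $v$, so that $\widetilde\V^\la=\V(\widetilde M_\la)$. The generic fiber of $M_\la$ is irreducible, so the two modules have the same generic fiber. For $n=2$, the closed fiber of $\widetilde M_\la$ is the fusion product of \cite{FeL}.

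\begin{proof}[Proof of part 2 of Theorem \ref{thmB}]
Let $\g=\mathfrak{sl}_4$ and $\la=(2\rho,2\rho)$. Put $\beta=\alpha_1+2\alpha_2+\alpha_3$ and $\nu=4\rho-\beta$. The number of ways of writing $\beta$ as a sum of $s$ positive roots is $2,2,1$ for $s=2,3,4$, and $0$ otherwise.

By \cite{PRV}, the multiplicity of $V_\nu$ in $V_{2\rho}\otimes V_{2\rho}$ is the dimension of the space of vectors of weight $2\rho-\beta$ in $V_{2\rho}$ that are killed by all $e_{\alpha_i}^3$. No coefficient of $\beta$ exceeds $2$. So this last condition is empty, and the weight space is that of the Verma module. The multiplicity is therefore $5$.

Let $F$ be the fiber of $\widetilde M_\la$ at $a_1=a_2=0$. It is a module over $\g[t]/(t^2)$, generated by $v$, and $v$ is killed by $\n[t]$ and by $\mathfrak ht$. By semicontinuity, $F$ contains $V_\nu$ at least $5$ times.

Put $F^s=(\g t)^sF$. By the PBW theorem, $F^s/F^{s+1}$ is spanned by $U(\n_-)\Sym^s(\n_-t)v$. So the multiplicity of $V_\nu$ in it is at most the number of ways of writing $\beta$ as a sum of $s$ positive roots. These bounds add up to $5$, hence all of them are attained. In particular $V_\nu$ does not occur in $F/F^2$, and it occurs twice in $F^2/F^3$, on which $\g t$ acts by zero.

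Now localize $\Psi(\V(F/F^3))$ at a closed point of $Op^\nu$. By exactness and the disjointness of the $Op^\mu$, the result is the localization of $\z^\nu\oplus\z^\nu$, which is not cyclic. But $\Psi(\V(F/F^3))$ is a quotient of $\Psi(\widetilde\V^\la)$.
\end{proof}

\section{Flatness for minuscule weights}

In this section $\g$ is simply laced, and the invariant form is normalized so that roots have square length $2$. The critical level is then $-h^\vee$.

\subsection{Multiplicity one at level one}

Here we work with one point over $\C$. We write $\V_1(M)$ for the critical $\hat\g$-module induced from a $\g[t]$-module $M$.

\begin{lemma}\label{lemmainv}
Let $N$ be a $G[[t]]$-integrable $\hat\g$-module of level $1-h^\vee$. Then the Sugawara operator $L_0$ is locally finite on $N$, and $N^{\g[t]}$ is its generalized kernel. So $N\mapsto N^{\g[t]}$ is exact, and $N^{\g[t]}$ is a functorial direct summand of $N$. The Weyl module of highest weight $\mu$ has invariants $\C$ if $\mu=0$, and $0$ otherwise.
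\end{lemma}

\begin{proof}
The module $N$ is a union of quotients of modules with finite filtrations by Weyl modules. On the Weyl module of highest weight $\mu$, the eigenvalues of $L_0$ are $\frac12(\mu,\mu+2\rho)+j$ with $j\ge0$. So $L_0$ is locally finite with nonnegative eigenvalues, and the eigenvalue $0$ occurs only for $\mu=0$, $j=0$.

The operators of $t\g[t]$ lower eigenvalues, hence kill the generalized kernel. On that space $L_0$ is then half the Casimir element of $\g$, so $\g$ acts trivially. Conversely, $L_0$ kills every invariant vector.
\end{proof}

\begin{prop}\label{propone}
Let $L$ be an irreducible integrable highest weight $\hat\g$-module of level one, and let $D\subset L$ be a finite dimensional $\g[t]$-submodule. Then the fiber of $\Psi(\V_1(D^*))$ at any character of the center has dimension at most one.
\end{prop}

\begin{proof}
The module $\V_1(D^*)$ is filtered by Weyl modules. So we may assume that the character $\xi$ lies in some $Op^\nu$. Put $N_\xi=\V_1^\nu\otimes_{\z^\nu}\C_\xi$, so that $\Psi(N_\xi)=\C_\xi$. By Theorem \ref{thmFG}, the dual of the fiber is
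\[
\Hom(\V_1(D^*),N_\xi)=(D\otimes N_\xi)^{\g[t]}\subset(L\otimes N_\xi)^{\g[t]}.
\]
Let $E=(L\otimes\V_1^\nu)^{\g[t]}$. By Lemma \ref{lemmainv}, the right hand side is $E\otimes_{\z^\nu}\C_\xi$, and $E$ is a graded direct summand of the flat $\z^\nu$-module $L\otimes\V_1^\nu$. A flat graded module that is bounded below, over a connected graded algebra, is free. It remains to show that $E$ has rank at most one.

The module $L\otimes\V_1^\nu$ is induced from the $\g[t]$-module $L\otimes V_\nu$. It therefore has an exhaustive filtration by Weyl modules, one for each $\g$-constituent of $L\otimes V_\nu$. By Lemma \ref{lemmainv}, $E$ has the same Hilbert series as $(L\otimes V_\nu)^\g$.

By \cite{FK}, the character of $L$ is, up to a power of $q$,
\[
\sum_\gamma e^\gamma q^{(\gamma,\gamma)/2}\prod_{s\ge1}(1-q^s)^{-\operatorname{rk}\g},
\]
where $\gamma$ runs over a coset of the root lattice. Let $\eta=-w_0\nu$. If $\eta$ is not in this coset, then $E=0$. Otherwise the graded multiplicity of $V_\eta$ in $L$ is $\prod_s(1-q^s)^{-\operatorname{rk}\g}$ times
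\[
\sum_w(-1)^wq^{|\eta+\rho-w\rho|^2/2}=q^{(\eta,\eta)/2}\prod_{\alpha>0}\big(1-q^{(\eta+\rho,\alpha)}\big),
\]
by the Weyl denominator formula. The last product does not change when $\eta$ is replaced by $\nu$. By part 3 of Theorem \ref{thmFG}, the Hilbert series of $E$ is thus a power of $q$ times that of $\z^\nu$. So $E$ has rank one.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

We use two facts about the local Weyl modules $W(\mu)$ of $\g[t]$.
\begin{itemize}
\item Suppose that a finite dimensional $\g[t]$-module is generated by a vector killed by $\n[t]$, on which each $hf\in\mathfrak h[t]$ acts by $\sum_j\mu_j(h)f(b_j)$, with the $b_j$ distinct. Then it is a quotient of $\bigotimes_jW(\mu_j)$, with the $j$-th factor shifted to $b_j$ \cite{CP}.
\item For simply laced $\g$, the module $W(\mu)$ is a Demazure submodule of an integrable module of level one, and $\dim W(\mu+\mu')=\dim W(\mu)\dim W(\mu')$. For minuscule $\mu$ we have $W(\mu)=V_\mu$ \cite{FoL}.
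\end{itemize}

Put $\lambda_i^*=-w_0\lambda_i$, and consider the module $\widetilde M=\widetilde M_{\la^*}$, of rank $m$. At a geometric point, $\widetilde M\otimes_Ak$ is a quotient of $\bigotimes_jW(\mu_j)$, where $\mu_j=\sum_{a_i\mapsto b_j}\lambda_i^*$. This tensor product has dimension $m$, while the fiber has dimension at least $m$. So the two are equal. In particular $\widetilde M$ is free over $A$.

Let $M'=\Hom_A(\widetilde M,A)$ with the contragredient action, and put $\M'=\Psi(\V(M'))$. By Proposition \ref{propfree}, $\M'$ is finite and free over $B$. The generic fibers of $M'$ and $M_\la$ are isomorphic, so $\M'$ is a faithful $Z^\la$-module. At every geometric point,
\[
\M'\otimes_Ak=\bigotimes_j\Psi\big(\V_1(W(\mu_j)^*)\big).
\]
Let $\q$ be a prime of $Z^\la$, and take for $k$ the algebraic closure of its residue field. Proposition \ref{propone}, applied over $k$, shows that the fiber of $\M'$ at $\q$ has dimension at most one. So $\M'_\q$ is cyclic and faithful, that is, $\M'_\q\simeq(Z^\la)_\q$. As $\M'$ is flat over $B$, so is $Z^\la$. Hence $Op_n^\la$ is finite and flat of degree $m$ over $\Spec B$, and in particular it is flat over $A$.

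A minuscule representation has one dimensional weight spaces, so its tensor product with any irreducible module is multiplicity free. Theorem \ref{thmcrit} therefore gives $\End(\V^\la)\subset Z^\la_\p$ for all primes $\p$ of height one. Since $A$ is normal, the sequence
\[
0\to A\to\Frac A\to\bigoplus_{\hgt\p=1}\Frac A/A_\p
\]
is exact. Tensoring it with the flat module $Z^\la$ gives $\bigcap_\p Z^\la_\p=Z^\la$. Hence $\End(\V^\la)=Z^\la$. \qed

\end{document}
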